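\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Pb}{P_{\mathrm b}}
\newcommand{\Pc}{P_{\mathrm c}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Linear Codes above Capacity:\\ The Ancheta--Massey Problem on the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear codes achieve the capacity $C$ of the binary-input Gaussian channel. At a rate $R>C$ some bits must be decoded wrongly, and one may ask, following Massey, how few errors a linear code can make. For the code bits on the binary symmetric channel, Wu recently proved that time-sharing with uncoded transmission is optimal. We treat the Gaussian channel, for both code bits and information bits.

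For the code bits, we prove that time-sharing is optimal at every rate and every signal-to-noise ratio. For the information bits, which is the joint source-channel problem, time-sharing is not optimal. Every linear encoder has bit error rate at least $\frac{\log2}{\pi}(1-C/R)$, and the constant is sharp at every signal-to-noise ratio. Hence linear codes miss Shannon's limit by an unbounded factor as $R\downarrow C$. We also find the least $E_b/N_0$ at which linear codes reach bit error rate $D$, at both ends of the range: it is $\log 2-\pi D+o(D)$ as $D\to0$ and $(\pi+o(1))(\frac12-D)^2$ as $D\to\frac12$.

The main tool is a decomposition, valid for any bit of any linear code, of the Bhattacharyya measure into symmetric log-concave pieces. Pr\'ekopa's theorem and Gaussian isoperimetry can then be applied to bitwise MAP decoding.
\end{abstract}

\section{Introduction}

It is classical that linearity costs nothing in reliable communication over a symmetric channel \cite[Sec.~6.2]{Gallager}. Consider the binary-input Gaussian channel $x\mapsto\sqrt\gamma\,(-1)^x+N$, where $N$ is standard normal and $\gamma>0$ is the signal-to-noise ratio (SNR). Its capacity is
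\[
C=C(\gamma)\triangleq\log2-\sfH(\gamma),
\]
where $\sfH(\gamma)$ is the conditional entropy of a uniform input bit given the output. An uncoded bit is decoded wrongly with probability $Q(\sqrt\gamma)$, where $Q$ is the normal tail function. All logarithms are natural, and $h$ denotes the binary entropy function.

Suppose now that $k$ uniform bits are sent in $n$ channel uses, at a rate $R=\frac kn\log2$ above capacity. By the separation theorem \cite{Shannon}, the smallest asymptotic bit error rate $D$ solves
\begin{equation}\label{eq:shannon}
h(D)=\Big(1-\frac CR\Big)\log2 .
\end{equation}
Letting $\gamma\to0$ gives the familiar limit on the energy per bit,
\begin{equation}\label{eq:shannon-energy}
E_b/N_0\ \geq\ \log2-h(D).
\end{equation}
These curves are the standard benchmark for plots of bit error rate. The encoders that attain them begin with a vector quantizer, however, whereas most codes that are compared with them are linear.

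Massey \cite{Massey} raised the question of what linear encoders can achieve when a positive distortion is allowed. For noiseless compression of a Bernoulli source, he asked whether it is optimal to time-share between lossless compression and sending nothing. Ancheta \cite{Ancheta} proved this for the unbiased source and Wu \cite{Wu} for every bias.\footnote{The bound for every bias is also announced, in summary form only, in the conference abstract \cite{IBM}.} In the language of channel coding, Wu's theorem says that the \emph{code bits} of a linear code on the binary symmetric channel (BSC) cannot do better than time-sharing between uncoded transmission and a capacity-achieving code.

Two questions remain.
\begin{itemize}
\item Does the same hold on the Gaussian channel? It fails for some symmetric channels (Section~\ref{sec:limits}), so an argument specific to the channel is needed.
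\item What happens to the \emph{information bits}? This is the joint source-channel problem to which \eqref{eq:shannon} refers. An encoder need not be systematic, and its information bits may be far more reliable than its code bits.
\end{itemize}
For the erasure channel the second question is settled by a rank argument; see \cite{RP}. That bound transfers to the Gaussian channel by degradation, but it is vacuous unless $k/n>1-2Q(\sqrt\gamma)$, which excludes all rates near capacity. At those rates we know of no converse for general linear codes beyond \eqref{eq:shannon}.

We answer the first question completely. For the second we prove a converse that holds at all rates and has the sharp constant at capacity, and we determine the linear counterpart of \eqref{eq:shannon-energy} to first order at both of its ends.

\section{Problem formulation and main results}

Let $U$ be uniform on $\FF_2^k$. A linear encoder is a matrix $G\in\FF_2^{n\times k}$, with rows $g_1,\dots,g_n$, and its codeword is $X=GU$. Writing $\chi_b(u)\triangleq(-1)^{b\cdot u}$, the receiver observes
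\[
Y_j=\sqrt\gamma\,\chi_{g_j}(U)+N_j,\qquad j=1,\dots,n,
\]
where the $N_j$ are iid standard normal and independent of $U$. For $b\in\FF_2^k$, the posterior mean of $\chi_b(U)$ and the error probability of its maximum a posteriori (MAP) estimate are
\[
M_b\triangleq\EE[\chi_b(U)\mid Y],\qquad e(b)\triangleq\tfrac12\big(1-\EE|M_b|\big).
\]
Let $\delta_1,\dots,\delta_k$ be the standard basis. The optimal error rates of the code bits and of the information bits are
\[
\Pc(G)\triangleq\frac1n\sum_{j=1}^ne(g_j),\qquad \Pb(G)\triangleq\frac1k\sum_{i=1}^ke(\delta_i).
\]
Throughout, $R=\frac kn\log2$. All converses below hold at every block length.

\begin{theorem}[Code bits]\label{thm:code}
For every $\gamma>0$ and every $G$ of rank $k$,
\begin{equation}\label{eq:code}
\Pc(G)\ \geq\ Q(\sqrt\gamma)\,\frac{R-C}{\log2-C}.
\end{equation}
For each $R\in[C,\log2]$, time-sharing attains this bound as $n\to\infty$.
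\end{theorem}

Let $D_{\rm L}(R)$ be the infimum of $\limsup_n\Pb(G_n)$ over sequences of linear encoders with rates tending to $R$.

\begin{theorem}[Information bits]\label{thm:info}
For every $\gamma>0$ and every $G$,
\begin{equation}\label{eq:info}
\Pb(G)\ \geq\ \frac{\log2}{\pi}\Big(1-\frac CR\Big).
\end{equation}
The constant is sharp for every $\gamma>0$, in the sense that
\[
\lim_{R\downarrow C}\frac{D_{\rm L}(R)}{1-C/R}=\frac{\log2}\pi .
\]
For all $R>C$ close enough to $C$, time-sharing between uncoded transmission and a capacity-achieving code is strictly suboptimal.
\end{theorem}

With $\varepsilon=(1-C/R)\log2\to0$, the best linear encoders thus have error rate $\sim\varepsilon/\pi$, while \eqref{eq:shannon} gives $\sim\varepsilon/\log(1/\varepsilon)$.

The energy per bit is $E_b/N_0=\frac{n\gamma}{2k}$. Let $E_{\rm L}(D)$ be its infimum over all $n,k,\gamma$ and $G$ with $\Pb(G)\leq D$.

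\begin{theorem}[Energy per bit]\label{thm:energy}
For all $D\in(0,\frac12)$ we have $E_{\rm L}(D)\geq\log2-\pi D$. Moreover,
\[
E_{\rm L}(D)=\log2-\pi D+o(D)\quad(D\to0),\qquad
E_{\rm L}(D)=(\pi+o(1))\big(\tfrac12-D\big)^2\quad(D\to\tfrac12).
\]
\end{theorem}

As $D\to\frac12$, the right side of \eqref{eq:shannon-energy} is $(2+o(1))(\frac12-D)^2$. In that limit, linearity therefore costs exactly a factor $\pi/2$, or about $1.96$ dB.

\subsection{Conditional entropy versus error probability}

Define the equivocation per error of an uncoded bit,
\[
\kappa(\gamma)\triangleq\frac{\sfH(\gamma)}{Q(\sqrt\gamma)} .
\]
We show in Section~\ref{sec:area} that $\kappa$ is strictly increasing and tends to $\pi$ as $\gamma\to\infty$. The converses rest on the following lemma.

\begin{lemma}\label{lmm:key}
For every $G$, every $\gamma>0$ and every $b\in\FF_2^k$,
\begin{align}
H(\chi_b(U)\mid Y)&\leq\pi\,e(b),\label{eq:key-bit}\\
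H(X\mid Y)&\leq\kappa(\gamma)\sum_{j=1}^ne(g_j).\label{eq:key-code}
\end{align}
\end{lemma}

For a general binary-input channel with error probability $e$, the equivocation can be as large as $h(e)\sim e\log(1/e)$. This happens when the decoder is as confident in its wrong decisions as in its right ones, which is what \eqref{eq:shannon} requires. Inequality \eqref{eq:key-bit} rules out this behavior for every bit of every linear code.

\begin{proof}[Proof of the converses \eqref{eq:code} and \eqref{eq:info}]
Since $I(U;Y)\leq nC$, we have $H(U\mid Y)\geq n(R-C)$. If $G$ has rank $k$, then $H(U\mid Y)=H(X\mid Y)$, and \eqref{eq:key-code} gives $R-C\leq\kappa(\gamma)\Pc(G)$. This is \eqref{eq:code}. For any $G$, subadditivity and \eqref{eq:key-bit} give
\begin{equation}\label{eq:info2}
k\log2-nC\leq\sum_{i=1}^kH(U_i\mid Y)\leq\pi k\,\Pb(G),
\end{equation}
which is \eqref{eq:info}.
\end{proof}

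Lemma~\ref{lmm:key} is proved in Section~\ref{sec:key}, and the remaining assertions of the theorems in Section~\ref{sec:rest}.

\section{Proof of Lemma~\ref{lmm:key}}\label{sec:key}

The case $b=0$ is trivial, so fix $b\neq0$ and write $B=\chi_b(U)$ and $M=M_b$. Let $\varphi$ be the standard normal density on $\RR^n$, and put
\[
w_u(y)\triangleq\exp\Big\{\sqrt\gamma\sum_{j}\chi_{g_j}(u)y_j-\frac{n\gamma}2\Big\},\qquad
Z_\pm(y)\triangleq2^{1-k}\sum_{u:\,\chi_b(u)=\pm1}w_u(y).
\]
The density of $Y$ given $B=\pm1$ is $Z_\pm\varphi$. Define the log-likelihood ratio, the \emph{Bhattacharyya measure} and the Bhattacharyya parameter by
\[
L\triangleq\log\frac{Z_+}{Z_-},\qquad \mu(dy)\triangleq\sqrt{Z_+Z_-}\,\varphi\,dy,\qquad\beta\triangleq\mu(\RR^n).
\]
Then $M=\tanh(L/2)$, the law of $Y$ is $\cosh(L/2)\,\mu(dy)$, and
\begin{equation}\label{eq:e-mu}
2e(b)=\int\min\{Z_+,Z_-\}\,\varphi\,dy=\int e^{-|L|/2}\,d\mu .
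\end{equation}
For $x\in\FF_2^k$, let $S_x$ be the orthogonal map $(S_xy)_j=\chi_{g_j}(x)y_j$. Linearity of the encoder enters through the identities
\begin{equation}\label{eq:gauge}
w_u(S_xy)=w_{u+x}(y),\qquad L(S_xy)=\chi_b(x)L(y).
\end{equation}

\subsection{Reduction to symmetric log-concave measures}

The functions $\log Z_\pm$ are convex, so $\mu$ is in general far from log-concave. We write $\sqrt{Z_+Z_-}=Z_+Z_-/\sqrt{Z_+Z_-}$ and expand the numerator only. This gives
\begin{equation}\label{eq:split}
\mu=\sum_{u:\,\chi_b(u)=1}\ \sum_{v:\,\chi_b(v)=-1}f_{uv}\,\varphi\,dy,\qquad
f_{uv}\triangleq4^{1-k}\frac{w_uw_v}{\sqrt{Z_+Z_-}} .
\end{equation}

\begin{lemma}\label{lmm:split}
For each pair $(u,v)$ in \eqref{eq:split}:
\begin{enumerate}
\item[(a)] $f_{uv}$ is log-concave on $\RR^n$;
\item[(b)] $(y,t)\mapsto f_{uv}(y)\,e^{-|L(y)+t|/2}$ is log-concave on $\RR^{n+1}$;
\item[(c)] $S_{u+v}$ preserves $f_{uv}\varphi$ and changes the sign of $L$.
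\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log(w_uw_v)$ is affine and $\log Z_\pm$ are convex, which gives (a). For (b), observe that
\[
\frac{e^{-|L+t|/2}}{\sqrt{Z_+Z_-}}=\min\Big\{\frac{e^{-t/2}}{Z_+},\ \frac{e^{t/2}}{Z_-}\Big\}
\]
is a minimum of two log-concave functions of $(y,t)$. For (c), note that $\chi_b(u+v)=-1$. By \eqref{eq:gauge}, $S_{u+v}$ exchanges $w_u$ with $w_v$ and $Z_+$ with $Z_-$.
\end{proof}

\subsection{Bounding the entropy of one bit}

Define
\[
T(t)\triangleq\int\min\{e^{t/2}Z_+,\,e^{-t/2}Z_-\}\,\varphi\,dy=\int e^{-|L+t|/2}\,d\mu .
\]
Up to the factor $2\cosh(t/2)$, this is the Bayes error for $B$ when the prior odds are $e^t$.

\begin{lemma}\label{lmm:T}
For all $t\in\RR$, we have $T(t)\leq T(0)=2e(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $T=\sum_{u,v}T_{uv}$, where $T_{uv}(t)=\int f_{uv}\,e^{-|L+t|/2}\varphi\,dy$. Pr\'ekopa's theorem \cite{Prekopa} states that marginals of log-concave functions are log-concave. So $T_{uv}$ is log-concave by Lemma~\ref{lmm:split}(b). It is even by Lemma~\ref{lmm:split}(c). Hence $T_{uv}(0)^2\geq T_{uv}(t)T_{uv}(-t)=T_{uv}(t)^2$. Sum over $(u,v)$ and use \eqref{eq:e-mu}.
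\end{proof}

\begin{proof}[Proof of \eqref{eq:key-bit}]
For $x,z>0$,
\[
(x+z)\,h\Big(\frac x{x+z}\Big)=\int_0^\infty\frac{\min\{sx,z\}}{s(1+s)}\,ds
=\int_\RR\frac{\min\{e^{t/2}x,\,e^{-t/2}z\}}{2\cosh(t/2)}\,dt .
\]
The first equality follows by splitting the integral at $s=z/x$, and the second by setting $s=e^t$. Take $(x,z)=(Z_+,Z_-)$ and integrate against $\frac12\varphi$. By Lemma~\ref{lmm:T},
\[
H(B\mid Y)=\int_\RR\frac{T(t)}{4\cosh(t/2)}\,dt\leq e(b)\int_\RR\frac{dt}{2\cosh(t/2)}=\pi\,e(b).\qedhere
\]
\end{proof}

\subsection{Bounding the error probability of a code bit}

We next let the SNR vary. For every $\psi\in C^2([-1,1])$,
\begin{equation}\label{eq:ito}
\gamma\,\frac{d}{d\gamma}\EE\,\psi(M)=\frac12\,\EE\big[\psi''(M)\,|\nabla M|^2\big],
\end{equation}
where $\nabla$ is the gradient in $y$. To see this, couple all SNRs by setting $\sqrt\gamma\,Y_j=\gamma\chi_{g_j}(U)+W_j(\gamma)$, with $W$ a standard Brownian motion in $\RR^n$. The filtering equation \cite[Chaps.~8--9]{LS} reads
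\[
dM=\sum_j\Cov(B,\chi_{g_j}(U)\mid Y)\,d\widetilde W_j,
\]
where $\widetilde W$ is again a standard Brownian motion. Since $\partial_jM=\sqrt\gamma\,\Cov(B,\chi_{g_j}(U)\mid Y)$, It\^o's formula gives \eqref{eq:ito}.

Isoperimetry bounds the right side of \eqref{eq:ito} from below.

\begin{lemma}\label{lmm:iso}
If $\zeta:\RR\to\RR$ is smooth, odd, nondecreasing and Lipschitz, then
\[
\int\zeta'(L)\,|\nabla L|\,d\mu\ \geq\ \sqrt{2/\pi}\int|\zeta(L)|\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, it suffices to prove this with $\mu$ replaced by the probability measure $\nu$ proportional to $f_{uv}\varphi$. By Lemma~\ref{lmm:split}(a), $\nu$ has a smooth log-concave density with respect to the standard Gaussian measure. Bakry and Ledoux \cite{BL} proved that every such measure satisfies $\nu^+(A)\geq\mathcal I(\nu(A))$ for Borel sets $A$. Here $\nu^+$ is the boundary measure and $\mathcal I$ is the Gaussian isoperimetric function, defined by $\mathcal I(Q(x))=e^{-x^2/2}/\sqrt{2\pi}$.

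Since $\mathcal I$ is concave, $\mathcal I(p)\geq\sqrt{2/\pi}\min\{p,1-p\}$. By the co-area inequality, every Lipschitz function $F$ with $\nu$-median $0$ therefore satisfies
\[
\int|\nabla F|\,d\nu\geq\sqrt{2/\pi}\int_\RR\min\{\nu(F>t),\nu(F\leq t)\}\,dt=\sqrt{2/\pi}\int|F|\,d\nu .
\]
The function $F=\zeta(L)$ is Lipschitz, and its law under $\nu$ is symmetric by Lemma~\ref{lmm:split}(c).
\end{proof}

Suppose now that $b=g_j$, so that $B$ is a code bit. Then
\begin{equation}\label{eq:ext}
Z_\pm=e^{\pm\sqrt\gamma\,y_j-\gamma/2}\,Z_\pm^{\rm ext},\qquad L=2\sqrt\gamma\,y_j+L^{\rm ext},
\end{equation}
where $Z_\pm^{\rm ext}$ and $L^{\rm ext}$ are the likelihoods and the log-likelihood ratio computed from the outputs other than $y_j$. We write $\beta(s)$ for the Bhattacharyya parameter at SNR $s$.

\begin{lemma}\label{lmm:error}
If $b=g_j\neq0$, then at SNR $\gamma$,
\[
e(b)\ \geq\ \int_\gamma^\infty\frac{\beta(s)}{2\sqrt{2\pi s}}\,ds .
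\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and choose $\zeta$ as in Lemma~\ref{lmm:iso} with $\zeta=1$ on $[\varepsilon,\infty)$. Define an even convex function $\psi$ by $\psi(0)=\psi'(0)=0$ and
\[
\psi''(\tanh(l/2))=2\zeta'(l)\cosh^3(l/2).
\]
Then $\psi'(\tanh(l/2))=\int_0^l\zeta'(x)\cosh(x/2)\,dx$. This lies in $[0,\cosh(\varepsilon/2)]$ for $l\geq0$ and is at least $1$ for $l\geq\varepsilon$. So $\psi(m)\to|m|$ uniformly on $[-1,1]$ as $\varepsilon\to0$.

We have $\nabla M=\frac12\sech^2(L/2)\nabla L$, and $|\nabla L|\geq2\sqrt\gamma$ by \eqref{eq:ext}. Thus \eqref{eq:ito} and Lemma~\ref{lmm:iso} give
\[
\frac d{d\gamma}\EE\,\psi(M)=\frac1{4\gamma}\int\zeta'(L)|\nabla L|^2\,d\mu
\geq\frac1{2\sqrt\gamma}\int\zeta'(L)|\nabla L|\,d\mu
\geq\frac{\mu(|L|\geq\varepsilon)}{\sqrt{2\pi\gamma}} .
\]
Integrate from $\gamma$ to $\gamma'>\gamma$ and let $\varepsilon\to0$. By \eqref{eq:ext} the set $\{L=0\}$ is null, so $\EE|M|$ increases by at least $\int_\gamma^{\gamma'}\beta(s)(2\pi s)^{-1/2}ds$. This increase is at most $2e(b)$, because $\EE|M|$ equals $1-2e(b)$ at SNR $\gamma$ and never exceeds $1$. Let $\gamma'\to\infty$.
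\end{proof}

\subsection{Bounding the entropy of the codeword}\label{sec:area}

The I-MMSE relation \cite{GSV} states that
\begin{equation}\label{eq:immse}
H(X\mid Y)=\frac12\int_\gamma^\infty\sum_{j=1}^n\EE_s\big[1-M_{g_j}^2\big]\,ds,
\end{equation}
where $\EE_s$ refers to SNR $s$. Zero rows of $G$ contribute nothing here or in \eqref{eq:key-code}, so we discard them. Put
\[
\rho(ds)\triangleq\frac{e^{-s/2}}{2\sqrt{2\pi s}}\,ds,\qquad
\lambda(s)\triangleq\sqrt{2\pi s}\;\EE\sech(\sqrt s\,N)=\int_\RR\sech(x)\,e^{-x^2/(2s)}\,dx .
\]
Then $\rho([\gamma,\infty))=Q(\sqrt\gamma)$, and $\lambda$ increases strictly to $\int_\RR\sech=\pi$.

Take $b=g_j$ and work at SNR $s$. By \eqref{eq:ext}, $\beta(s)=e^{-s/2}a_j(s)$, where $a_j(s)$ is the Bhattacharyya parameter of the channel from $B$ to the other outputs. Lowering the SNR degrades that channel, so $a_j$ is nonincreasing. Also by \eqref{eq:ext}, under $\mu/\beta$ the coordinate $y_j$ is standard normal and independent of $L^{\rm ext}$. The function $l\mapsto\EE\sech(\sqrt sN+l)$ is a convolution of even log-concave functions, so it is largest at $l=0$. Therefore
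\begin{equation}\label{eq:mmse}
\EE_s[1-M_{g_j}^2]=\int\sech(L/2)\,d\mu\ \leq\ a_j(s)\,e^{-s/2}\,\EE\sech(\sqrt sN).
\end{equation}

For a single uncoded bit, $a_j\equiv1$ and \eqref{eq:mmse} is an equality. In that case \eqref{eq:immse} gives $\sfH(\gamma)=\int_\gamma^\infty\lambda\,d\rho$. Thus $\kappa(\gamma)$ is the $\rho$-average of $\lambda$ over $[\gamma,\infty)$. In particular $\kappa$ increases strictly to $\pi$, as claimed earlier.

For a general code,
\[
H(X\mid Y)\leq\sum_j\int_\gamma^\infty\lambda\,a_j\,d\rho
\leq\kappa(\gamma)\sum_j\int_\gamma^\infty a_j\,d\rho
\leq\kappa(\gamma)\sum_je(g_j).
\]
The first step is \eqref{eq:immse} and \eqref{eq:mmse}. The second is Chebyshev's association inequality, since $\lambda$ is increasing and $a_j$ is nonincreasing. The third is Lemma~\ref{lmm:error}. This proves \eqref{eq:key-code} and completes the proof of Lemma~\ref{lmm:key}.

\section{Achievability and the low-energy limit}\label{sec:rest}

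For Theorem~\ref{thm:code}, leave a fraction $\alpha$ of the coordinates uncoded and use a capacity-achieving linear code on the others. The rate tends to $C+\alpha(\log2-C)$ and $\Pc\to\alpha Q(\sqrt\gamma)$, which matches \eqref{eq:code}. For the information bits, the same scheme gives
\begin{equation}\label{eq:ts}
\Pb\to\frac{\log2}{\kappa(\gamma)}\Big(1-\frac CR\Big).
\end{equation}

\subsection{Superposition on a repetition code}

To improve on \eqref{eq:ts}, we repeat the lossy bits. Repetition leaves some capacity unused, and a second code on the same coordinates recovers it.

\begin{lemma}\label{lmm:ach}
Let $r\geq1$ be an integer and $0\leq\alpha\leq1/r$. There are linear encoders with rate tending to $R=C+\alpha\sfH(r\gamma)$ and
\[
\limsup_{n\to\infty}\Pb\leq\frac{\log2}{\kappa(r\gamma)}\Big(1-\frac CR\Big).
\]
\end{lemma}

\begin{proof}
Split $U=(U',U'')$, where $U'$ has $k'=\lfloor\alpha n\rfloor$ bits and $U''$ has $k''$ bits. Send $X=G'U'+G''U''$. The matrix $G'$ repeats each bit of $U'$ on its own block of $r$ coordinates and is zero on the remaining coordinates.

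Regard $U'$ as noise. Each block is then a channel with input in $\FF_2^r$. By the chain rule, its mutual information under a uniform input is $rC(\gamma)-C(r\gamma)$. The remaining coordinates have mutual information $C$ each, so the total is $nC-k'C(r\gamma)$.

With $G''$ and a shift $d\in\FF_2^n$ chosen uniformly, the words $G''u''+d$ are uniform and pairwise independent. The random coding theorem \cite[Sec.~6.2]{Gallager} therefore allows $U''$ to be decoded with vanishing block error when $k''\log2=nC-k'C(r\gamma)-o(n)$, for a suitable $o(n)$ term. The shift only changes known signs of the outputs, so we may take $d=0$ and fix one good $G''$.

After removing $G''U''$, decode each bit of $U'$ from the sum of its block. The expected total number of errors is at most $k'Q(\sqrt{r\gamma})+o(n)$. The rate tends to $\alpha\log2+C-\alpha C(r\gamma)=R$. Dividing the number of errors by $k$ gives the claim.
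\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:info}]
For fixed $r$, Lemma~\ref{lmm:ach} covers all $R\in(C,C+\sfH(r\gamma)/r]$. Since $\kappa(r\gamma)\to\pi$ as $r\to\infty$, the stated limit follows from \eqref{eq:info}. Since $\kappa(2\gamma)>\kappa(\gamma)$, the choice $r=2$ already beats \eqref{eq:ts}.
\end{proof}

\subsection{Linear codes at low energy}

Uncoded transmission at SNR $s$ has $1-2\Pb=1-2Q(\sqrt s)\sim\sqrt{2s/\pi}$ as $s\to0$. The next lemma shows that no linear encoder does better to first order.

\begin{lemma}\label{lmm:low}
There is an absolute constant $c$ such that, for every $G$ and $\gamma$, with $s=n\gamma/k$,
\[
1-2\Pb(G)\leq\sqrt{2s/\pi}+c\,s^{3/5}.
\]
\end{lemma}

\begin{proof}
Put $\eta=s^{1/5}$ and $K=1/\eta$. By enlarging $c$, we may assume $\eta\leq1/16$. Let $Y^\tau$ denote the output at SNR $\tau\gamma$. We will reveal a few linear functionals of $U$ and then show that each remaining bit is learned almost entirely from rows that repeat it.

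\emph{Step 1: revealing a subspace.}
For a subspace $V\subseteq\FF_2^k$, let $U_V=(b\cdot U)_{b\in V}$. Choose $V$ to maximize $I(U_V;Y^K)-\eta\dim V$. We have $I(U;Y^K)\leq Kks/2$. Comparing $V$ with $\{0\}$, and then with the span of $V$ and $b$, gives
\[
\dim V\leq\frac{ks}{2\eta^2},\qquad I(b\cdot U;Y^K\mid U_V)\leq\eta\quad\text{for all }b\notin V .
\]

Give $U_V$ to the decoder, which can only increase each $\EE|M_{\delta_i}|$. After a known sign change $S_x$, we are left with the restriction of $G$ to $V^\perp$. This is again a linear encoder, in which functionals are identified modulo $V$. We work with it from now on and write $m_b(\tau)=\EE M_b^2$ at SNR $\tau\gamma$.

For a uniform bit, Pinsker's inequality bounds $\EE M_b^2$ by twice the mutual information. Hence
\begin{equation}\label{eq:small}
m_b(\tau)\leq2\eta\qquad(b\notin V,\ \tau\leq K).
\end{equation}
Choose $J\subseteq\{1,\dots,k\}$ so that $(\delta_i)_{i\in J}$ is a basis modulo $V$. For $i\in J$, let $m_i=m_{\delta_i}$ and $\gamma_i=\gamma\cdot\#\{j:g_j\in\delta_i+V\}$. The bits indexed by $J$ are independent given $U_V$, and the sets of rows just counted are disjoint. So
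\begin{equation}\label{eq:sums}
\sum_{i\in J}m_i(K)\leq2I(U;Y^K\mid U_V)\leq Kks,\qquad\sum_{i\in J}\gamma_i\leq ks .
\end{equation}

\emph{Step 2: a differential inequality.}
Fix $i\in J$ and $\tau\leq K$, and write $M=M_{\delta_i}$ and $m=m_i(\tau)$. Let $F$ be $M$ viewed as a function of the noise when the zero word is sent. The Hermite expansion of $F$ gives
\begin{equation}\label{eq:poincare}
\Var F\leq\tfrac12\EE|\nabla F|^2+\tfrac12|\EE\nabla F|^2,
\end{equation}
because a component of degree $d\geq1$ has weight $1$ on the left and weight at least $1$ on the right.

By \eqref{eq:gauge}, $M(S_xy)=\chi_{\delta_i}(x)M(y)$ and $(\partial_jM)(S_xy)=\chi_{\delta_i+g_j}(x)\,\partial_jM(y)$. It follows that
\begin{gather*}
\EE F=\EE[\chi_{\delta_i}(U)M]=m,\qquad \EE F^2=m,\qquad \EE(\partial_jF)^2=\EE(\partial_jM)^2,\\
\EE\,\partial_jF=\EE[\chi_{\delta_i+g_j}(U)\,\partial_jM]=\EE[M_{\delta_i+g_j}\,\partial_jM].
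\end{gather*}
Also $\EE|\nabla F|^2=\tau m'$, by \eqref{eq:ito} with $\psi(x)=x^2$.

If $g_j\notin\delta_i+V$, then Cauchy--Schwarz and \eqref{eq:small} give $(\EE\,\partial_jF)^2\leq2\eta\,\EE(\partial_jF)^2$. If $g_j\in\delta_i+V$, then $\partial_jM=\sqrt{\tau\gamma}\,(1-M^2)$, so $(\EE\,\partial_jF)^2\leq\tau\gamma$. Thus \eqref{eq:poincare} yields
\[
m(1-m)\leq\big(\tfrac12+\eta\big)\tau m'+\tfrac12\tau\gamma_i .
\]
Using $m\leq2\eta$, we obtain
\[
\tau m'\geq qm-\tau\gamma_i,\qquad q\triangleq\frac{2(1-2\eta)}{1+2\eta}\geq2-8\eta\geq\frac32 .
\]
Equivalently, $(\tau^{-q}m)'\geq-\gamma_i\tau^{-q}$. Integrating over $[1,K]$ gives
\begin{equation}\label{eq:m1}
m_i(1)\leq\frac{\gamma_i}{q-1}+K^{-q}m_i(K).
\end{equation}

\emph{Step 3: comparison with repetition.}
Set $\tau=1$. Let $M_i^\circ$ be the posterior mean of $\chi_{\delta_i}(U)$ given only the outputs $Y_j$ with $g_j\in\delta_i+V$, and let $m_i^\circ=\EE(M_i^\circ)^2$. These outputs form a single Gaussian channel of SNR $\gamma_i$, so
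\[
\EE|M_i^\circ|=1-2Q(\sqrt{\gamma_i})\leq\sqrt{2\gamma_i/\pi}.
\]
Comparison with the best linear estimator gives $\frac{\gamma_i}{1+\gamma_i}\leq m_i^\circ\leq m_i(1)\leq2\eta$. Hence $m_i^\circ\geq(1-2\eta)\gamma_i$.

Since $M_i^\circ$ is a conditional expectation of $M_{\delta_i}$, we have $\EE(M_{\delta_i}-M_i^\circ)^2=m_i(1)-m_i^\circ$. By \eqref{eq:sums} and \eqref{eq:m1},
\[
\sum_{i\in J}\EE(M_{\delta_i}-M_i^\circ)^2\leq\Big(\frac1{q-1}-1+2\eta+\eta^{q-1}\Big)ks=O(\eta)\,ks .
\]
There are $\dim V$ indices outside $J$, and for these we use $\EE|M_{\delta_i}|\leq1$. The triangle inequality and Cauchy--Schwarz now give
\[
1-2\Pb(G)\leq\frac{s}{2\eta^2}+\sqrt{2s/\pi}+O(\sqrt{\eta s}).
\]
Both error terms are $O(s^{3/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Since $C(\gamma)\leq\gamma/2$, inequality \eqref{eq:info2} gives $E_{\rm L}(D)\geq\log2-\pi D$.

For the matching upper bound, fix $s>0$ and $\theta\in[0,1]$. Apply Lemma~\ref{lmm:ach} with $\gamma=s/r$ and $\alpha=\theta/r$, and let $r\to\infty$. As $rC(s/r)\to s/2$, the energy per bit and the bound on the error rate tend to
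\[
E=\frac{s\log2}{s+2\theta\sfH(s)},\qquad D=\frac{2\theta Q(\sqrt s)\log2}{s+2\theta\sfH(s)} .
\]
These satisfy $E=\log2-\kappa(s)D$, and as $\theta$ varies, $D$ covers an interval $[0,D_s]$ with $D_s>0$. Therefore $E_{\rm L}(D)\leq\log2-\kappa(s)D$ for $0<D\leq D_s$. Since $\kappa(s)\to\pi$, this proves the expansion at $D=0$.

As $D\to\frac12$, uncoded transmission gives $E_{\rm L}(D)\leq\frac12Q^{-1}(D)^2=(\pi+o(1))(\frac12-D)^2$. Lemma~\ref{lmm:low}, with $E_b/N_0=s/2$, gives the matching lower bound.
\end{proof}

\section{Discussion}

\subsection{Connections with the literature}

\begin{itemize}
\item Inequality \eqref{eq:key-code} is modeled on the key lemma of \cite{Wu}, in which $h(p)/p$ plays the role of $\kappa(\gamma)$. That proof compares each coset with the ferromagnetic zero coset. Ours has no such step, but the expansion \eqref{eq:split} shares with it, and with Ginibre's method \cite{Ginibre}, the use of two copies of the system.

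\item The posterior of $U$ is an Ising spin glass on the Nishimori line, and \eqref{eq:gauge} is its gauge symmetry. This viewpoint goes back to Sourlas \cite{Sourlas}. Correlation inequalities for such models were proved in \cite{MNC} and applied to coding by Macris \cite{Macris}. In coding theory, \eqref{eq:immse} is known as the generalized area theorem \cite{MMRU}.

\item Tillich and Z\'emor \cite{TZ} applied Gaussian isoperimetry to the block error probability, whose decision regions are convex. Bitwise decision regions are not convex. In Lemma~\ref{lmm:iso} the convexity is in the measure instead, and the decision boundary bisects every piece of \eqref{eq:split}.

\item For a general binary-input channel with error probability $e$, the Bhattacharyya parameter can be of order $\sqrt e$. For a bit of a linear code on the Gaussian channel, Lemma~\ref{lmm:T} gives
\[
2e(b)\leq\beta\leq2e(b)\Big(1+\log\frac1{2e(b)}\Big).
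\]
Indeed, $\beta=\frac14\int T(t)\,dt$ and $T(t)\leq\min\{2e(b),e^{-|t|/2}\}$. So the Bhattacharyya bound is always tight up to a logarithmic factor. The recent inequality of \cite{Bhatt} is of a different kind: it uses the Bhattacharyya parameter of the physical channel to compare that channel with an erasure channel.

\item The scheme of Lemma~\ref{lmm:ach} is a linear form of superposition coding \cite{Cover}. In Lemma~\ref{lmm:low}, Step 1 is in the spirit of pinning arguments \cite{Montanari}, and \eqref{eq:poincare} is a known refinement of the Poincar\'e inequality; compare \cite{HK}.
\end{itemize}

\subsection{Equivalent formulation for source coding}

Theorem~\ref{thm:code} also answers Massey's compression question when the decoder has Gaussian side information. Let $X$ be uniform on $\FF_2^n$. The encoder sends $AX$, where $A\in\FF_2^{\ell\times n}$ has full row rank, and the decoder also observes $Y_j=\sqrt\gamma(-1)^{X_j}+N_j$. Let $D(A)$ be the optimal bit error rate.

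\begin{corollary}
For every such $A$,
\[
\frac\ell n\log2\ \geq\ \sfH(\gamma)\Big(1-\frac{D(A)}{Q(\sqrt\gamma)}\Big).
\]
The bound is asymptotically attained by compressing some of the bits linearly and losslessly and estimating the others from $Y$ alone.
\end{corollary}

\begin{proof}
Given $AX$, the source is uniform on a known coset of $\ker A$. A change of signs of the outputs reduces this coset to $\ker A$. So $D(A)$ is the code-bit error rate of a linear code of rate $(1-\ell/n)\log2$, and Theorem~\ref{thm:code} applies.
\end{proof}

\subsection{Other channels and open questions}\label{sec:limits}

The proof of \eqref{eq:key-bit} is unchanged if each coordinate has its own SNR $\gamma_j\geq0$. By conditioning, \eqref{eq:key-bit} and \eqref{eq:info} therefore hold under iid fading known to the receiver, with $C$ the capacity of the binary-input fading channel.

Neither converse extends to all symmetric channels. On a BSC with $h(p)/p>\pi$, time-sharing violates \eqref{eq:info}. For \eqref{eq:code}, take a channel that erases a bit with probability $\varepsilon=1/n$ and otherwise flips it with probability $\varepsilon$. Its equivocation is $\sim\varepsilon\log(1/\varepsilon)$. So at rate $(1-\varepsilon)\log2$, time-sharing lowers the uncoded error rate by only $o(\varepsilon)$. A single parity check of length $n$ has the same rate, and using it to fill in a lone erasure lowers the error rate by
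\[
\tfrac12\varepsilon(1-\varepsilon)^{n-1}(1-2\varepsilon)^{n-1}\sim\tfrac12e^{-3}\varepsilon .
\]

We have not determined $D_{\rm L}(R)$ at intermediate rates, or $E_{\rm L}(D)$ at intermediate distortions. We also do not know whether the information bits on the BSC obey \eqref{eq:info} with some constant depending on $p$.

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI model.

\end{document}
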